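\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Einstein--Dirac--Maxwell Wormholes of Bl\'azquez-Salcedo--Knoll--Radu Type Do Not Exist at Large Charge-to-Mass Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Danielson, Satishchandran, Wald, and Weinbaum showed that the numerical wormholes of Bl\'azquez-Salcedo, Knoll, and Radu (BSKR) violate the Einstein--Dirac--Maxwell (EDM) equations at the throat. Other, asymmetric wormholes have since been found numerically. We prove nonexistence theorems for the equations themselves. We consider static, spherically symmetric spacetimes with two asymptotically flat ends and no magnetic charge, sourced by finitely many normalizable Dirac modes of mass $m$ and charge $q$. The modes may have any amplitudes, any angular momenta, and frequencies of either sign. We prove that no such wormhole exists if $|q|\geq Cm$, where $C$ is a universal constant. We also prove the explicit bound $m/|q|\geq 10^{-12}\min\{1,|q|r_{\min}\}^6$ in Planck units, where $r_{\min}$ is the throat radius. For the mass and charge of the electron, this excludes every throat larger than the Planck length. Finally, we show that the BSKR ansatz contains no mirror-symmetric wormhole with normalizable spinors for any mass, charge, or frequency.
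\end{abstract}

\section{Introduction}

A traversable wormhole requires matter that violates the averaged null energy condition \cite{FSW}. A classical Dirac field can do so, and Bl\'azquez-Salcedo, Knoll, and Radu (BSKR) \cite{BSKR,BSKR2} proposed wormholes supported by the Einstein--Dirac--Maxwell (EDM) system alone. They obtained these by joining a numerical solution to its mirror image. Danielson, Satishchandran, Wald, and Weinbaum \cite{DSWW} proved that a solution obtained by such a gluing must be smooth. The BSKR metrics are not $C^3$, so they are not solutions (see also \cite{BBKS}).

That argument disposes of particular configurations. It does not say for which fermion masses $m$ and charges $q$ the EDM equations admit wormholes, and later work on this question has been largely numerical. Smooth asymmetric wormholes were reported in \cite{KZ,Kain,Kain2,DFBN}, although those evolved in \cite{Kain} formed black holes. BSKR found no solutions with $|q|>m$, but suggested that asymmetric ones might exist there \cite{BSKR2}. The asymmetric family of \cite{DFBN} also ends at $|q|=m$. Most recently, Weinbaum \cite{Weinbaum} gave strong numerical evidence against wormholes supported by a \emph{neutral} Dirac field of \emph{positive} frequency. We know of no nonexistence proof for charged fields whose frequency may have either sign. This is the setting of the numerical solutions. Moreover, every known charged fermion has $|q|/m>10^{15}$, far outside the range explored numerically.

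We will show in Sec.~\ref{large} that every static, spherically symmetric EDM wormhole without magnetic charge and with $q\neq0$ satisfies
\begin{equation}
 \frac{m}{|q|}\geq 10^{-12}\,\min\{1,|q|\,r_{\min}\}^6 ,
 \label{main}
\end{equation}
where $r_{\min}$ is the smallest area radius of its symmetry spheres. We will then show that there is no wormhole of any size once $|q|/m$ exceeds a universal constant. We allow any finite number of Dirac modes, and we assume neither reflection symmetry nor a one-particle normalization.

Coulomb repulsion does not explain these results, since the Maxwell--Dirac equations have localized solutions of negative frequency even without gravity \cite{EGS}. The proof uses the presence of two ends. It rests on a function $\Xi$ of the radial coordinate, built from the electric field, the expansion of the spheres, and the local frequency. Normalizability allows $\Xi$ to increase by at most $2m/|q|$ from one end to the other. When $m/|q|$ is small, the Dirac equation forces $\Xi$ to increase, in an averaged sense, in proportion to the charge density. There is then too little Dirac matter to hold the throat open. The bounds needed for this argument are derived in Sec.~\ref{bounds}.

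In Sec.~\ref{mirror}, we return to the BSKR ansatz and prove that it contains no mirror-symmetric wormhole. We make no assumption about how the spinors transform under the reflection.

In summary, no change of parameters or matching conditions can repair the BSKR construction, and dropping mirror symmetry does not help when $|q|/m$ is large.

\medskip
\noindent
{\it Notation.}---We set $G=c=\hbar=1$ and use Gaussian units for charge. A prime denotes a derivative with respect to the radial coordinate $z$ defined below. The index $j$ labels Dirac modes. Integrals are with respect to $z$, and extend over the whole line unless a range is shown.

\section{Bounds on Wormhole Solutions}
\label{bounds}

In this section, we write down the EDM equations and derive bounds that hold whenever $m/|q|$ is small. By \cite{DSWW}, solutions glued from smooth pieces along a timelike hypersurface are smooth, so we assume smoothness throughout. If $x$ is proper radial distance, $r$ is the area radius, and $dz=dx/r$, the metric and vector potential are
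\begin{equation}
 ds^2=-N(z)^2dt^2+r(z)^2\,(dz^2+d\Omega^2),\qquad A=-V(z)\,dt ,
\end{equation}
with $r,N>0$. We define
\begin{equation}
 u=r'/r,\qquad b=N'/N,\qquad \chi=-V'/N .
\end{equation}
Thus $u=dr/dx$, and $Q=r\chi$ is the electric charge measured on the sphere at $z$.

The Dirac matter is an incoherent mixture of finitely many modes of mass $m\geq0$ and charge $q$. Mode $j$ has a real frequency $\omega_j$ and a nonzero integer angular quantum number $\kappa_j$. Its $2|\kappa_j|$ angular states have equal weight, so its stress-energy is spherically symmetric. It is described by two real radial functions, which satisfy \cite{FSY,Kain2}
\begin{equation}
 f_j'=\kappa_jf_j-r(W_j+m)g_j,\qquad g_j'=-\kappa_jg_j+r(W_j-m)f_j .
 \label{dirac}
\end{equation}
Here $W_j=(\omega_j-qV)/N$ is the local frequency. The BSKR ansatz is the case of one mode with $\kappa=\pm1$. The bilinears $n_j=f_j^2+g_j^2$, $s_j=f_j^2-g_j^2$, and $c_j=2f_jg_j$ obey $n_j^2=s_j^2+c_j^2$ and
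\begin{equation}
 n_j'=2\kappa_js_j-2mrc_j,\qquad s_j'=2\kappa_jn_j-2rW_jc_j,\qquad c_j'=2rW_js_j-2mrn_j .
 \label{bil}
\end{equation}
We absorb the weights into $f_j$ and $g_j$ so that the number density of mode $j$ is $n_j/(8\pi r^2N)$, and we set
\begin{equation}
 \rho=\sum_j\frac{W_jn_j}{N},\qquad \tau=\sum_j\frac{ms_j}{N},\qquad p=\sum_j\frac{\kappa_jc_j}{rN},\qquad
 \zeta_j=\frac{qn_j}{2N},\qquad \zeta=\sum_j\zeta_j .
\end{equation}
The $tt$, $zz$, and angular components of Einstein's equation are then
\begin{align}
 1-u^2-2u'&=\rho+\chi^2, \label{tt}\\
 u^2+2ub-1&=\rho-\tau-p-\chi^2, \label{zz}\\
 u'+b'+b^2&=\tfrac12p+\chi^2, \label{ang}
\end{align}
and Maxwell's equation is
\begin{equation}
 \chi'=\zeta-u\chi .
 \label{gauss}
\end{equation}
Equations (\ref{tt})--(\ref{ang}) imply
\begin{align}
 u'&=ub-\rho+\tfrac12(\tau+p), \label{null}\\
 b'&=\chi^2-b(u+b)+\rho-\tfrac12\tau . \label{lapse}
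\end{align}

By a \emph{wormhole} we mean a smooth solution of these equations on $-\infty<z<\infty$ with two properties:
\begin{enumerate}
\item[(i)] It is asymptotically flat: as $z\to\pm\infty$, we have $u\to\pm1$, $b=O(1/r)$, and $N\to N_\pm\in(0,\infty)$.
\item[(ii)] Each mode is normalizable: $\int rn_j/N<\infty$.
\end{enumerate}
We do not require $N_+=N_-$, and we write $N_*=\min\{N_+,N_-\}$. Some mode must be nonzero, since otherwise Eq.~(\ref{null}) would make $u/N$ constant. We discard the modes that vanish identically. Then $n_j>0$ everywhere, by uniqueness for Eq.~(\ref{dirac}).

By (i) and (ii), $r$ grows exponentially in $|z|$ and $Q$ is bounded. Hence $\chi=O(1/r)$, and each $W_j$ has limits at both ends. These limits satisfy
\begin{equation}
 |W_j(\pm\infty)|\leq m .
 \label{gap}
\end{equation}
To see this, drop the index $j$ and let $P=Wn-ms-\kappa c/r$. Equation (\ref{bil}) gives $P'=W'n+u\kappa c/r$, and $W'=q\chi-bW=O(1/r)$. If (\ref{gap}) failed at one end, $|P|$ would be comparable to $n$ there, so $P'/P$ would be integrable. Then $n$ would be bounded away from zero, contradicting (ii).

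For the rest of this section we take $q>0$. (If $q<0$, reverse the signs of $q$ and $V$.) We fix a number $\lambda$ with
\begin{equation}
 m/q<\lambda\leq10^{-12}.
\end{equation}
Let $\psi_j=W_j/q$, and let $\psi=\max_j\psi_j$, which belongs to the mode of largest frequency. Then
\begin{equation}
 \psi'=\chi-b\psi,\quad |\psi_j(\pm\infty)|<\lambda,\quad \zeta>0,\quad
 \rho=2\sum_j\zeta_j\psi_j\leq2\zeta\psi,\quad |\tau|<2\lambda\zeta .
 \label{basic}
\end{equation}
Let $a\approx\sqrt2$ be the positive root of $a^2+\lambda a=2$, and define
\begin{equation}
 y=1+a\psi,\qquad D=1-\lambda\psi-2\psi^2=y\,(1-2\psi/a),\qquad \ell=b-(2\psi+\lambda)\chi .
\end{equation}
Note that $2\psi+\lambda+a=2y/a$.

\begin{lemma}\label{L1}
Everywhere on the wormhole,
\[
 \psi\leq\lambda,\qquad y>0,\qquad N\geq N_*/2,\qquad 0\leq\psi-\psi_j\leq4\lambda .
\]
In particular, $|\psi_j|\leq0.71$ and $D\geq0.99\,y$.
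\end{lemma}

\begin{proof}
Suppose that the bounded set $\{\psi>\lambda\}$ is nonempty. Then $F=N^2(\psi^2-\lambda^2)$ attains a maximum in it. We have $F'=2N^2(\psi\chi-\lambda^2b)$. At the maximum, $\psi\chi=\lambda^2b$, and Eqs.~(\ref{gauss}), (\ref{lapse}), and (\ref{basic}) give
\[
 (\psi\chi-\lambda^2b)'=(1-\lambda^2)\chi^2+\psi\zeta-\lambda^2(\rho-\tfrac12\tau)
 \geq\big[(1-2\lambda^2)\psi-\lambda^3\big]\zeta>0 .
\]
Thus $F''>0$, a contradiction.

Next, $Ny$ has positive limits at both ends, and $(Ny)'=N(b+a\chi)$. If $y\leq0$ somewhere, then $Ny$ attains a nonpositive minimum. At that point $b=-a\chi$, and
\[
 (b+a\chi)'=(1-a^2)\chi^2+\rho-\tfrac12\tau+a\zeta<(2\psi+\lambda+a)\zeta=2y\zeta/a\leq0 ,
\]
which is again a contradiction. Hence $-1/a<\psi\leq\lambda$ and $D\geq0.99\,y>0$.

The same equations give
\[
 \ell'=\rho-\tfrac12\tau-(2\psi+\lambda)\zeta-\chi^2-u\ell-b(\ell+\lambda\chi).
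\]
The first three terms have a negative sum. Substituting $b=\ell+(2\psi+\lambda)\chi$ in the term $\lambda b\chi$, we obtain
\begin{equation}
 \ell'<-0.99\,\chi^2-(u+b+\lambda\chi)\,\ell .
 \label{ell}
\end{equation}
Define $E(\psi)$ by $E(0)=1$ and $d\log E/d\psi=-(2\psi+\lambda)/D$. Then $(\log NE)'=\ell/D$. By (\ref{ell}), $\ell'<0$ wherever $\ell=0$, so $NE$ has no local minimum. It is therefore bounded below by the smaller of its two limits. Now $E\geq0.9$ for $|\psi|\leq\lambda$, and $E\leq E(-\lambda/2)\leq1.1$ throughout. It follows that $N\geq N_*/2$.

Finally, $N(\psi-\psi_j)$ is constant. Evaluating it at an end where $N\to N_*$ shows that it is at most $2\lambda N_*$.
\end{proof}

We next bound the geometry and the electric field. For this purpose, define
\begin{equation}
 k=2u+b,\qquad \sigma=u+b,\qquad h=\ell/y,\qquad B=u+(a+2\lambda)\chi .
\end{equation}

\begin{lemma}\label{L2}
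Everywhere on the wormhole,
\begin{gather}
 |u-\chi|\leq1,\quad |k|\leq2+63\lambda,\quad |\sigma|\leq1.51,\quad |u|\leq3.52,\quad|\chi|\leq4.52, \label{geom}\\
 |h|\leq10,\qquad h'\leq-0.99\,\chi^2/y+B^2/4, \label{h}\\
 |y'|\leq(10+2.83|\chi|)\,y,\qquad |\chi|\leq27\sqrt y . \label{y}
\end{gather}
\end{lemma}

\begin{proof}
We repeatedly use the following fact. If a function has limits at $\pm\infty$, then any bound on its modulus that holds for these limits and at all critical points holds everywhere.

By Eqs.~(\ref{tt}) and (\ref{gauss}), $X=\chi-u$ satisfies
\[
 X'=\tfrac12(X^2-1)+\sum_j\zeta_j(1+\psi_j).
\]
The sum is positive, so $|X|<1$ at critical points. Hence $|X|\leq1$.

Let $K=1+\sup|\chi|$. This number is finite and bounds both $|u|$ and $|\chi|$. Equations (\ref{tt}) and (\ref{lapse}) give $k'=1-k^2/4-3b^2/4-\tau/2$, so
\[
 (k-\lambda\chi)'\leq1-k^2/4+\lambda K^2 .
\]
Since $k\to\pm2$ at the ends, it follows that
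\[
 |k|\leq k_0:=2\sqrt{1+\lambda K^2}+2\lambda K .
\]
The same equations give $\sigma'=\tfrac12(1+\chi^2-u^2)-\sigma^2+u\sigma+\tfrac12(\rho-\tau)$. Using $\chi^2-u^2\leq1+2Xu$, $u=k-\sigma$, and $\rho-\tau\leq4\lambda\zeta$, we find
\[
 (\sigma-2\lambda\chi)'\leq1-\sigma^2+(X+\sigma)(k-\sigma)+2\lambda K^2 .
\]
At a critical point of $\sigma-2\lambda\chi$ with $|\sigma|\geq1$, we therefore have
\[
 \sigma^2-1\leq(1+|\sigma|)\max\{k_0-|\sigma|,0\}+2\lambda K^2 .
\]
This excludes $|\sigma|>k_0$. Dividing by $1+|\sigma|$ then gives $2|\sigma|\leq1+k_0+\lambda K^2$. Thus, everywhere,
\[
 |\sigma|\leq\min\{k_0,\tfrac12(1+k_0+\lambda K^2)\}+4\lambda K .
\]
Since $|\chi|\leq1+|k|+|\sigma|$, we obtain $K\leq2+2k_0+4\lambda K\leq6+(4\sqrt\lambda+8\lambda)K$, and so $K\leq7$. Substituting this back proves (\ref{geom}).

From $\psi'=\chi-b\psi$ and the definitions,
\begin{equation}
 y'/y=h+2\chi/a-b=(1-y)h+(a-2\psi)\chi .
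 \label{logy}
\end{equation}
Combining the first expression with (\ref{ell}) gives
\[
 h'\leq-0.99\,\chi^2/y-h^2-Bh .
\]
This implies the second inequality in (\ref{h}). It also shows that $|h|\leq|B|$ at critical points of $h$. Since $|B|\leq10$ by (\ref{geom}) and $h\to0$ at both ends, $|h|\leq10$. The bound on $y'$ follows from (\ref{logy}), because $|1-y|\leq1$ and $0<a-2\psi<2.83$.

It remains to bound $\chi^2/y$. Suppose that $\chi(z_0)>0$. For $z\geq z_0$, Eq.~(\ref{gauss}) shows that $\chi$ stays positive and that $\chi'/\chi\geq-3.52$. Together with the bound on $y'$, this gives $(\log(\chi^2/y))'\geq-30$. Integrating (\ref{h}) over $[z_0,z_0+\frac1{10}]$, we find
\[
 0.99\,\frac{1-e^{-3}}{30}\,\frac{\chi(z_0)^2}{y(z_0)}\leq20+2.5 ,
\]
so $\chi(z_0)^2/y(z_0)<27^2$. If $\chi(z_0)<0$, the same argument applies on $[z_0-\frac1{10},z_0]$.
\end{proof}

\begin{remark}
The bounds on $X$ and $k$ are radial counterparts of two familiar ideas. The first is the mass--charge inequality of Gibbons and Hull \cite{GH}. The second is the application of the positive mass theorem to a conformally rescaled static slice, as in \cite{BM}; here the conformal factor is $N$. The next lemma is an elementary inequality of Hardy type for the radial Dirac operator (compare \cite{DES}).
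\end{remark}

\begin{lemma}\label{L3}
Let $v$ be a bounded, positive, Lipschitz function with $|v'|\leq\gamma v$, where $\gamma<2$. Then each mode satisfies
\begin{equation}
 (2-\gamma)\int v\,|\kappa_j|n_j\leq2\int v\,r|W_j|n_j .
 \label{hardy}
\end{equation}
Furthermore,
\begin{equation}
 \int\zeta\geq\frac19 .
 \label{lower}
\end{equation}
\end{lemma}

\begin{proof}
Multiply the equation for $s_j'$ in (\ref{bil}) by $v\operatorname{sgn}\kappa_j$, integrate by parts, and use $|s_j|,|c_j|\leq n_j$. The boundary terms vanish along suitable sequences because $n_j$ is integrable. This proves (\ref{hardy}).

By Lemmas \ref{L1} and \ref{L2}, we may take $v=1/(rN)$ and $\gamma=1.51$. Since $\sum_j|W_j|n_j/N\leq1.42\,\zeta$, we obtain $|\rho|\leq1.42\,\zeta$ and $\int|p|\leq5.8\int\zeta$. Equation (\ref{null}) can be written as $(u/N)'=[-\rho+\frac12(\tau+p)]/N$. Integrating it gives
\[
 \frac1{N_*}<\frac1{N_+}+\frac1{N_-}\leq\frac2{N_*}\,(1.42+\lambda+2.9)\int\zeta ,
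\]
which proves (\ref{lower}).
\end{proof}

\section{Nonexistence at Large $|q|/m$}
\label{large}

Inequality (\ref{lower}) measures the amount of Dirac matter needed to defocus radial light rays through the throat. We now show that this much matter cannot be present. Consider
\begin{equation}
 \Xi=\chi+u\psi ,
\end{equation}
which tends to $\pm\psi(\pm\infty)$ as $z\to\pm\infty$. By Eqs.~(\ref{gauss}), (\ref{null}), and (\ref{basic}), all terms that do not involve the Dirac field cancel in its derivative:
\begin{equation}
 \Xi'=\zeta-\psi\rho+\tfrac12\psi(\tau+p) .
 \label{Xi}
\end{equation}
Up to terms of order $\lambda\zeta$, the right side is $(1-2\psi^2)\zeta+\frac12\psi p$. Neither term is obviously large enough for our purpose. The factor $1-2\psi^2$ degenerates where $y$ is small, and $\psi p$ has no pointwise sign. We will deal with the first difficulty by using (\ref{y}), and with the second by integrating by parts.

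\begin{theorem}\label{T1}
Every wormhole with $q\neq0$ satisfies $m/|q|\geq10^{-12}\delta^6$, where $\delta=\min\{1,|q|r_{\min}\}$ and $r_{\min}=\min r$.
\end{theorem}

\begin{proof}
Take $q>0$, set
\[
 \lambda=10^{-12}\delta^6,\qquad \eta=10^{-10}\delta^4,
\]
and suppose that $m/q<\lambda$. The results of Sec.~\ref{bounds} then apply.

We first fix the origin of $z$. The function $Y=u+\chi$ tends to $\pm1$ at the ends, so we may arrange that $Y(0)=0$. By Eqs.~(\ref{tt}) and (\ref{gauss}),
\[
 Y'=\tfrac12(1-Y^2)+\sum_j\zeta_j(1-\psi_j)\geq\tfrac12(1-Y^2).
\]
Comparison with the solution $\tanh(z/2)$ of the corresponding equation gives
\begin{equation}
 Y\operatorname{sgn}z\geq\tanh(|z|/2).
 \label{Y}
\end{equation}

Next we derive an integrated form of Eq.~(\ref{Xi}). We have $1-2\psi^2=D+\lambda\psi$ and $\rho=2\zeta\psi-2\sum_j\zeta_j(\psi-\psi_j)$. Lemma \ref{L1} therefore gives
\begin{equation}
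 \Xi'\geq(0.99\,y-8\lambda)\,\zeta+\tfrac12\psi p .
 \label{Xi2}
\end{equation}
Choose $z_-\leq0\leq z_+$, and let $I_+=[z_+,z_++\frac12]$, $I_-=[z_--\frac12,z_-]$, and $I=I_+\cup I_-$. Define $w=1$ on $[z_-,z_+]$, $w=(1-2|z-z_\pm|)^2$ on $I_\pm$, and $w=0$ elsewhere. On $I_\pm$ we have $w'^2=16w$ and $|w'|\leq4$, and $\int_{I_\pm}|w'|=1$.

By Eq.~(\ref{bil}), $rW_j\kappa_jc_j=\kappa_j^2n_j-\frac12\kappa_js_j'$. Since $(r^2N)'=kr^2N$, an integration by parts yields
\begin{align*}
 \int w\,\frac{\psi_j\kappa_jc_j}{2rN}
 &=\int\frac{w\kappa_j^2n_j+\frac12(w'-kw)\kappa_js_j}{2qr^2N}\\
 &\geq\int\frac{\zeta_j}{(qr)^2}\Big[w\kappa_j^2-(1+32\lambda)w|\kappa_j|-\tfrac12|\kappa_j||w'|\Big],
\end{align*}
where we used $|k|\leq2+63\lambda$. The error in replacing $\psi_j$ by $\psi$ is bounded by
\[
 \left|\frac{(\psi-\psi_j)\kappa_jc_j}{2rN}\right|\leq\frac{4\lambda|\kappa_j|\zeta_j}{qr}
 \leq2\lambda\left(\frac{\kappa_j^2}{(qr)^2}+1\right)\zeta_j .
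\]
Therefore
\[
 \int\tfrac12w\psi p\geq\sum_j\int\zeta_j\left(\frac{G_j}{(qr)^2}-2\lambda w\right),
\]
where
\[
 G_j=\big[(1-2\lambda)\kappa_j^2-(1+32\lambda)|\kappa_j|\big]w-\tfrac12|\kappa_j||w'| .
\]
If $|\kappa_j|=1$, then $G_j=-34\lambda w-\frac12|w'|$. If $|\kappa_j|\geq2$, then $G_j\geq\frac14\kappa_j^2w-\frac12|\kappa_j||w'|$. This is nonnegative off $I$, and is at least $-w'^2/(4w)=-4$ on $I$. In both cases $G_j\geq-34\lambda w-4\cdot\mathbf 1_I$.

We now multiply (\ref{Xi2}) by $w$ and integrate. Since $qr\geq\delta$ and $10\lambda+34\lambda\delta^{-2}\leq0.44\,\eta$, the result is
\begin{equation}
 T_++T_-\geq\int_{z_-}^{z_+}(0.99\,y-0.44\,\eta)\,\zeta ,
 \qquad
 T_\pm:=\int_{I_\pm}\big(\pm|w'|\,\Xi+4.1\,\delta^{-2}\zeta\big).
 \label{key}
\end{equation}
Here we have increased $4$ to $4.1$ to absorb the term $-0.44\,\eta w\zeta$ on $I$.

We claim that
\begin{equation}
 y(z_\pm)\leq\eta\quad\Longrightarrow\quad T_\pm\leq-0.01 .
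 \label{claim}
\end{equation}
Consider the upper sign. As long as $y\leq10^{-6}$, (\ref{y}) gives $|y'|\leq10.1\,y$. Hence $y\leq e^{5.05}\eta\leq157\eta$ throughout $I_+$. On that interval we then have
\[
 |\chi|\leq0.0034\,\delta^2,\qquad |u|\leq1.004,\qquad -0.71\leq\psi\leq-0.7 .
\]
Integrating Eq.~(\ref{gauss}) gives $\int_{I_+}\zeta\leq0.009\,\delta^2$. By (\ref{Y}), $Y\geq0.48\,(z-z_+)$ on $I_+$, so
\[
 \Xi=(1-\psi)\chi+\psi Y\leq0.006-0.336\,(z-z_+).
\]
Since $\int_{I_+}|w'|(z-z_+)=1/6$, we conclude that
\[
 T_+\leq0.006-0.056+0.037<-0.01 .
\]
The lower sign is treated identically, with $-\Xi$ and $-Y$ in place of $\Xi$ and $Y$. This proves (\ref{claim}).

Finally, we choose $z_\pm$. If $y\leq\eta$ somewhere on $[0,\infty)$, let $z_+$ be the first such point. Otherwise let $z_+\to\infty$, in which case $T_+\to\psi(+\infty)<\lambda$. Choose $z_-$ in the same way on $(-\infty,0]$. Then $y>\eta$ on $(z_-,z_+)$, so the right side of (\ref{key}) is nonnegative. If either $z_+$ or $z_-$ were finite, (\ref{claim}) would make the left side at most $\lambda-0.01<0$. Both are therefore infinite, and (\ref{key}) becomes
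\[
 0.55\,\eta\int\zeta\leq2\lambda .
\]
Thus $\int\zeta<0.04$, which contradicts (\ref{lower}).
\end{proof}

For the electron, $|q|\approx0.085$ and $m/|q|\approx4.9\times10^{-22}$, so Theorem \ref{T1} requires $r_{\min}<0.4$ Planck lengths. Every charged fermion of the Standard Model has $|q|>0.028$ and $m/|q|<10^{-15}$, which requires $r_{\min}<12$ Planck lengths. Classical gravity is not expected to be reliable at such scales. Nevertheless, very small throats can be excluded as well.

\begin{theorem}\label{T2}
There is a universal constant $C$ such that no wormhole exists if $|q|\geq Cm$. In particular, there is no wormhole with $m=0$.
\end{theorem}

\begin{proof}
If $q=m=0$, then (\ref{gap}) gives $W_j\equiv0$. Hence $f_j\propto e^{\kappa_jz}$ and $g_j\propto e^{-\kappa_jz}$, and no nonzero mode is normalizable. We may therefore take $q>0$. It suffices to find a universal $\delta_0\in(0,1]$ such that $qr_{\min}\geq\delta_0$ whenever $m/q<10^{-12}$. Theorem \ref{T1} then gives the result for any $C>10^{12}\delta_0^{-6}$.

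Suppose instead that there is a sequence of wormholes with $m/q<\lambda=10^{-12}$ and $qr_{\min}\to0$. On each of them, put $z=0$ at a point where $r=r_{\min}$, so that $u(0)=0$. Define $Z$ by $qr_{\min}e^{3.52Z}=1/16$. Then $Z\to\infty$ along the sequence, and $r|W_j|\leq qr\leq1/16$ for $|z|\leq Z$. For all $z$, we have $r|W_j|n_j\leq2S\zeta_j$, where $S=rN$.

Apply (\ref{hardy}) with $v=e^{-7|z|/4}$ and sum over $j$. The contribution of $|z|\leq Z$ to the right side can be absorbed in the left side, leaving
\[
 \int v\sum_j|\kappa_j|n_j\leq32\int_{|z|>Z}vS\zeta .
\]
By (\ref{geom}), $e^{-1.51|z|}\leq S/S(0)\leq e^{1.51|z|}$. By (\ref{gauss}) and (\ref{geom}), the integral of $\zeta$ over any unit interval is at most $25$. The right side is therefore at most a universal multiple of $S(0)e^{-0.24Z}$. It follows that, along the sequence,
\[
 \int_0^{50}\sum_j\frac{|\kappa_j|n_j}{S}\longrightarrow0 .
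\]
Since $\zeta=qr\sum_jn_j/(2S)$, the functions $p$, $\zeta$, $\rho$, and $\tau$ all tend to zero in $L^1(0,50)$.

The function $b=\sigma-u$ is uniformly bounded and $u(0)=0$. Equation (\ref{null}) and Gronwall's inequality therefore show that $u\to0$ uniformly on $[0,50]$. Equation (\ref{tt}) then gives $\int_0^{50}\chi^2\to50$. On this interval $B^2/4\leq0.51\chi^2+o(1)$, while $0.99/y\geq0.98$ everywhere. Integrating (\ref{h}), we obtain
\[
 h(50)-h(0)\leq-23.5+o(1),
\]
which contradicts $|h|\leq10$.
\end{proof}

\begin{remark}
The constant $10^{-12}$ is crude, and we have not computed $C$. The numerical results of \cite{BSKR2,DFBN} suggest a threshold of order one, but our estimates do not locate it. Two hypotheses were used in an essential way. One is that all modes carry the same charge, so that $\zeta>0$. The other is the absence of magnetic charge, which gives $|\kappa_j|\geq1$ and excludes magnetic stresses. In particular, our theorems do not apply to the magnetically charged semiclassical wormholes of \cite{MMP}.
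\end{remark}

\section{Mirror Symmetry for BSKR Wormholes}
\label{mirror}

We now consider the ansatz of BSKR, with no restriction on $m$ or $q$. Reference \cite{DSWW} examined specific ways of continuing the spinor to the mirror copy and showed that they fail for the BSKR data. It has also been observed that the radial Dirac equation is not invariant under reflection \cite{DFBN}, and that the reflection interchanges the two parities of the Dirac field \cite{Weinbaum}. To exclude every possible continuation, we impose the symmetry only on the metric and the electromagnetic stress-energy, and only near infinity.

We say that a wormhole has \emph{mirror-image ends} if there are constants $z_0$ and $\beta>0$ such that, for all large $z$,
\begin{equation}
 r(\bar z)=r(z),\qquad N(\bar z)=\beta N(z),\qquad Q(\bar z)^2=Q(z)^2,\qquad \bar z:=z_0-z .
 \label{ends}
\end{equation}
This includes both the even and the odd continuations of the electrostatic potential considered in \cite{BSKR2,DSWW}.

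\begin{theorem}\label{T3}
No wormhole supported by a single mode has mirror-image ends, whatever the values of $m\geq0$, $q$, $\omega$, and $\kappa\neq0$.
\end{theorem}

\begin{proof}
The case $m=0$ is covered by Theorem \ref{T2}, so let $m>0$. Equations (\ref{tt}), (\ref{ang}), and (\ref{lapse}) give
\[
 \tfrac12\tau=1-u^2-ub-b^2-2u'-b',\qquad \tfrac12p=u'+b'+b^2-\chi^2 .
\]
By (\ref{ends}), $u$ and $b$ are odd under $z\mapsto\bar z$, and $\chi^2$ is even. Thus $\tau=ms/N$ and $p=\kappa c/(rN)$ are even. Since $m$ and $\kappa$ are nonzero, $s(\bar z)=\beta s(z)$ and $c(\bar z)=\beta c(z)$. Hence $n(\bar z)=\beta n(z)$, and differentiation gives $n'(\bar z)=-\beta n'(z)$. However, the first equation in (\ref{bil}) gives $n'(\bar z)=\beta n'(z)$. So $n$ is a positive constant for large $z$, and the mode is not normalizable.
\end{proof}

\begin{remark}
For $m>0$, this proof uses the field equations only near the two ends, together with the fact that $\kappa$ is the same at both. That fact follows from spherical symmetry whenever the Dirac equation holds across the throat. Additional spherical shells of mass or charge therefore cannot rescue the construction, unless they also act as sources for the Dirac field. The exact massless solution in \cite{BSKR} does not conflict with Theorems \ref{T2} and \ref{T3}, because its spinors are not normalizable.
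\end{remark}

In summary, the failure found in \cite{DSWW} is shared by every mirror-symmetric configuration with normalizable spinors in the BSKR ansatz. When $|q|/m$ is sufficiently large, the EDM equations have no static, spherically symmetric wormholes without magnetic charge, whether mirror-symmetric or not, and whatever the number and frequencies of the normalizable modes.

\end{document}
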